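# The signed trisecant invariant is complete and undistorted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manturov's invariant of a motion of $n$ particles lies in a group $G_n^k$, and for a braid its word length is a lower bound for the number of horizontal trisecants. We prove a converse for the invariant that also records the signs of each linear dependence. Its length determines the minimal number of trisecants within a factor $4$, and within a factor $2$ for closed braids, for every number $n\ge4$ of strands. The signed invariants given by lines, circles and great circles are complete modulo the evident symmetries, and are quasi-isometric embeddings. For the original groups $G_n^3$ we construct finite quotients that recover Milnor invariants modulo $2$ and, after cabling, distinguish all pure braids.

## 1. Introduction

### Previous results

The group $G_n^k$ is generated by involutions $a_T$, one for each $k$-subset $T$ of $[n]=\{1,\dots,n\}$. Two generators commute if $|T\cap T'|\le k-2$. For every $(k+1)$-set, the product of its $k+1$ generators, in any order, has square $1$.

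The main theorem of [1] says that listing the critical $k$-sets of a generic motion gives a deformation invariant $c\in G_n^k$. For collinear triples in the plane this is a homomorphism $c:P_n\to G_n^3$ on the pure braid group, and
$$|c(\beta)|\le \operatorname{tri}(\beta).$$
Here $|\cdot|$ is word length, and $\operatorname{tri}(\beta)$ is the least number of trisecants (moments of collinearity) in a generic representative of $\beta$ based at a regular $n$-gon.

Later work includes the following.

* Manturov and Nikonov [2] computed the invariants given by lines and by circles. Kim and Manturov [3] used parity to recognise certain Brunnian braids.
* The invariant lifts to groups ${}'G_n^3$ [4] and $\hat G_n^3$ [5] that record which point is in the middle. A representation of $\hat G_n^3$ detects Bigelow's element of the Burau kernel [5].
* The case $n=k+1$ has a geometric description [6]. For $n=4$ the kernel of $c$ is generated by the full twist $\Delta^2$ [7].

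The preprint [7] states the last result for all $n\ge4$. Its induction step asserts that the indices of [2] prevent letters from cancelling. However, in the word of a braid, the index of a letter $a_{ijk}$ depends only on which point is in the middle. The index invariant therefore sees only three-strand subbraids and vanishes on Brunnian braids (compare [3, Lemma 4.5]). I regard the statement as unproved for $n\ge5$ and do not use it.

I know of no earlier upper bound for $\operatorname{tri}(\beta)$ in terms of the length of any of these invariants.

### New results

Let $\mathcal C_n^k$ be the space of $n$-tuples of vectors in $\mathbb R^k$, any $k-1$ of which are independent. A $k$-set is *critical* if its vectors are dependent. This covers three examples of [1]:

* lines in the plane, using the vectors $(x,y,1)$;
* circles in the plane, using $(x,y,1,x^2+y^2)$;
* great circles on the sphere, using unit vectors in $\mathbb R^3$.

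In Section 2 we define a group $SG_n^k$ and lift $c$ to a homomorphism $\hat c:\pi_1(\mathcal C_n^k)\to SG_n^k$. For lines, the additional information is just the middle point.

Write $\|g\|$ for the least length of a conjugate of $g$. Write $\operatorname{tri}^\circ(\beta)$ for the least number of trisecants in a generic loop freely homotopic to $\beta$.

**Theorem A.** For all $n\ge4$ and $\beta\in P_n$,
$$|\hat c(\beta)|\le \operatorname{tri}(\beta)\le 4\,|\hat c(\beta)|,\qquad
\|\hat c(\beta)\|\le \operatorname{tri}^\circ(\beta)\le 2\,\|\hat c(\beta)\|.$$
Moreover, $\hat c$ induces an injective quasi-isometric embedding $P_n/\langle\Delta^2\rangle\to SG_n^3$. The same statements hold for the invariants in ${}'G_n^3$ and $\hat G_n^3$.

**Theorem B.** The invariant $\hat c$ induces injective quasi-isometric embeddings

1. $\mathrm{PMod}_{0,n}\to SG_n^4$ for circles, when $n\ge5$;
2. $\pi_1(\mathcal C_n^3/SO(3))\to SG_n^3$ for great circles, when $n\ge4$.

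Here $\mathrm{PMod}_{0,n}$ is the pure mapping class group of the $n$-punctured sphere, a quotient of $P_n$.

The last theorem concerns the original, unsigned invariant. Let $\beta^{[M]}\in P_{nM+2}$ be obtained by replacing each strand of $\beta$ by $M$ parallel strands and adding two distant stationary strands.

**Theorem C.** There is an explicit action of $G^3_{nM+2}$ on a finite set with the following properties.

1. The action of $c(\beta^{[1]})$ determines, modulo $2$, all Milnor invariants of $\beta$ with distinct indices.
2. If $\beta\ne\beta'$, then $c(\beta^{[M]})$ and $c(\beta'^{[M]})$ act differently for all large $M$.

The metric statements, the spherical case, and the detection in finite quotients go beyond even what is asserted in [7]. I do not settle whether the unsigned, uncabled map is injective on $P_n/\langle\Delta^2\rangle$ for $n\ge5$.

## 2. The signed invariant

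Let $n>k\ge3$. The group $SG_n^k$ has generators $a_{T,\epsilon}=a_{T,-\epsilon}$, where $T\subset[n]$ is a $k$-set and $\epsilon:T\to\{\pm1\}$. The relations are as follows.

* **(S1)** Every generator has square $1$.
* **(S2)** Two generators commute if $|T\cap T'|\le k-2$.
* **(S3)** For every ordered set $U=(u_0,\dots,u_k)$ and all signs $\eta_0,\dots,\eta_k$,
$$(b_0b_1\cdots b_k)^2=1,\qquad b_r=a_{U\setminus u_r,\epsilon_r},\qquad \epsilon_r(u_s)=\eta_s\operatorname{sgn}(s-r).$$

Moving $u_0$ to the end and negating $\eta_0$ cyclically permutes the relation (S3). Forgetting signs gives a homomorphism $SG_n^k\to G_n^k$.

A loop is *generic* if it has finitely many critical moments, and at each of them exactly one determinant vanishes and changes sign. The dependence $\sum_{i\in T}\lambda_iv_i=0$ at such a moment is unique up to scale, and every $\lambda_i$ is nonzero. We write down the letter $a_{T,\operatorname{sgn}\lambda}$.

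**Proposition 1.** The resulting word defines a homomorphism $\hat c:\pi_1(\mathcal C_n^k)\to SG_n^k$ lifting $c$.

*Proof.* This is the argument of [1], with signs. Each critical locus $Z_T$ is a smooth hypersurface. Outside a set of codimension at least $3$, a point on more than one $Z_T$ is of one of two kinds.

(a) Exactly two sets $T,T'$ are critical, $|T\cap T'|\le k-2$, and the hypersurfaces are transverse.

(b) A $(k+1)$-set $U$ spans a hyperplane $H$, and only its subsets are critical.

Indeed, if $|T\cap T'|=k-1$, the two sets span the same hyperplane. Otherwise they do so only in codimension at least $3$. In either case, choosing the vectors generically in the prescribed hyperplanes creates no further dependence.

A generic homotopy thus changes the word by (S1) and by the words read on small circles around these strata. Kind (a) gives (S2).

For kind (b), let $L\subset\mathbb R^U$ be the two-dimensional space of dependences. Replace $v_u$ by $v_u+h_ue$, where $e\notin H$. The dependences become $L\cap h^\perp$. As $h|_L$ goes once around the origin of $L^*$, a generator $\lambda$ of this line goes once around the origin of $L$.

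The set $U\setminus u$ is critical exactly when $\lambda_u=0$. These $k+1$ lines in $L$ are distinct, since any $k-1$ vectors are independent. Number them in the order in which they are met, and let $\eta$ be the initial signs of $\lambda$. At the $r$-th line the signs are $\eta_s\operatorname{sgn}(s-r)$. The second half-turn repeats the same letters, which gives (S3). ∎

For three collinear points in the plane the signs are $(+,-,+)$, in their order along the line. With $\eta_s=(-1)^s$, (S3) is the four-point relation of [4]. Hence there are homomorphisms
$$\hat G_n^3\to{}'G_n^3\to SG_n^3$$
that send generators to generators and respect the braid invariants. It is therefore enough to prove Theorem A for $SG_n^3$.

## 3. Recovering a braid diagram from an arbitrary word

A shortest word for $\hat c(\beta)$ need not describe any motion of points. This section extracts a genuine diagram from such a word.

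Let $J$ be a set of $m\ge3$ labels. Let $V_J$ be the group generated by involutions $h_{jk}$, one for each ordered pair $j\ne k$. Generators with disjoint indices commute, and
$$h_{jk}h_{jl}h_{kl}=h_{kl}h_{jl}h_{jk}\qquad(j,k,l\text{ distinct}).\tag{1}$$

Let $\mathcal A_J$ be the space of configurations of distinct $J$-labelled points on the cylinder $S^1\times\mathbb R$, modulo rotation. The configurations with distinct angles in a given cyclic order form a contractible set, which we call a *cell*. We use cells as base points.

If $j,k$ are cyclically adjacent, interpret $h_{jk}$ as the move that exchanges them across their common gap, with $j$ passing below $k$. Starting from a cyclic order $o$, call a word *admissible* if each letter exchanges two labels that are adjacent at that time. An admissible word defines a homotopy class of paths between cells.

**Lemma 2.** Fix $o$. There is a rule $w\mapsto\pi(w)$ that reads a word from left to right and deletes some of its letters, such that:

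1. $\pi(w)$ is admissible, and $\pi(w)=w$ if $w$ is admissible;
2. if $w=w'$ in $V_J$, then $\pi(w)$ and $\pi(w')$ define homotopic paths.

The proof combines Manturov's description of $G_m^2$ by a Coxeter group [8] with the retraction onto parabolic subgroups used by Godelle–Paris and Charney–Paris [9, 10].

*Proof.* Use $o$ to identify $J$ with $\mathbb Z/m$. Let $C$ be the Coxeter group with one generator $s_{xy}$ for each unordered pair. The product of two distinct generators has order $3$ if the pairs meet, and order $2$ otherwise. Let $W$ be the subgroup generated by $S_0=\{s_{x,x+1}:x\in\mathbb Z/m\}$.

Write $g\mapsto\bar g$ for the homomorphism $C\to\operatorname{Sym}(J)$ with $s_{xy}\mapsto(xy)$. We regard $\bar g(x)$ as the label in position $x$.

Start in the state $g=1$. On reading $h_{jk}$, replace $g$ by $gs$, where $s=s_{xy}$ and $x,y$ are the positions of $j,k$. This defines an action of $V_J$ on the set $C$. Squares and commutations are clear. If $j,k,l$ have positions $x,y,z$, the two sides of (1) multiply $g$ by $s_{xy}s_{yz}s_{xy}$ and by $s_{yz}s_{xy}s_{yz}$, which are equal.

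Associate to the letter the reflection $t=gsg^{-1}$, and note that $\bar t=(jk)$. **Keep the letter if and only if $t\in W$.**

*Proof of 1.* Write $g=uz$, where $u\in W$ and $z$ is the shortest element of $Wg$. Deodhar's lemma [11, Lemma 2.1.2] gives two alternatives.

* The element $zs$ is the shortest in its coset. Then $Wzs\ne Wz$, so $t\notin W$. The letter is deleted and $u$ is unchanged.
* We have $zs=s'z$ with $s'\in S_0$. Then $t=us'u^{-1}\in W$. The letter is kept and $u$ becomes $us'$.

In the second case, $\bar t=(jk)$ shows that $\bar u$ places $j,k$ in the two adjacent positions exchanged by $s'$. So the kept letters form an admissible word, whose current cyclic order is given by $\bar u$. If $w$ is admissible, the state stays in $W$ and every letter is kept.

*Proof of 2.* It suffices to apply one defining relation inside a word. The states before and after it agree on the two sides, so all other letters are treated identically.

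The two letters of $h_{jk}h_{jk}$ have the same reflection. They are both deleted, or they are both kept and give inverse moves.

Two letters with disjoint indices retain their reflections when interchanged. If both are kept, their moves commute.

On either side of (1), the three reflections are those of the same dihedral group of order $6$. Each letter has the same reflection on both sides. Any two of these reflections generate the third, so the number of kept letters is $0$, $1$ or $3$. In the first two cases the kept words are identical.

If all three are kept, both sides are admissible, so $j,k,l$ are consecutive with $k$ in the middle. Both paths can then be performed in a sector containing no other point, with $j,k,l$ at constant increasing heights. Linear interpolation of their angles gives a homotopy. ∎

For a loop $\gamma$ in $\mathcal A_J$ based at the cell $o$, let $\ell(\gamma)$ be the least length of an admissible word representing it. Let $\ell^\circ(\gamma)$ be the corresponding minimum over its free homotopy class, allowing any initial cell.

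**Corollary 3.** If an admissible word $w$ represents $\gamma$, then $\ell(\gamma)\le|w|$ and $\ell^\circ(\gamma)\le\|w\|$, where the right sides are lengths in the group $V_J$.

*Proof.* For the first inequality, apply $\pi$ to a shortest word equal to $w$.

For the second, suppose $wy=yv$ in $V_J$. The state after $w$ is some $g_0\in W$. Since $\gamma$ is a loop, $\bar g_0$ is a rotation of $\mathbb Z/m$. Let $\rho$ be the automorphism of $C$ induced by the inverse rotation. It preserves $W$.

If a prefix of $y$ leads from $1$ to $g$, then by induction it leads from $g_0$ to $g_0\rho(g)$. Each reflection $t$ is replaced by $g_0\rho(t)g_0^{-1}$, so the same letters of $y$ are kept. Thus $\pi(wy)=w\,\pi(y)$.

On the other hand, $\pi(yv)=\pi(y)v'$ for a subword $v'$ of $v$. By Lemma 2, $v'$ describes a loop freely homotopic to $\gamma$. ∎

## 4. Proof of Theorem A

### The view from one strand

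As in [7], we read a cylindrical diagram by looking from one point $p$. Put $J_p=[n]\setminus p$ and $J_p^\pm=\{\pm j:j\in J_p\}$, and set $v_{-j}=-v_j$.

Define $\Phi_p:SG_n^3\to V_{J_p^\pm}$ as follows. Generators not containing $p$ go to $1$. For $T=\{p,j,k\}$, normalise $\epsilon_p=+1$ and put
$$\Phi_p(a_{T,\epsilon})=h_{-\epsilon_jj,\ \epsilon_kk}\;h_{-\epsilon_kk,\ \epsilon_jj}.\tag{2}$$
Geometrically, a factor $h_{ab}$ says that $v_a$ is a positive combination of $v_p$ and $v_b$.

This is a homomorphism. Relations (S1) and (S2) are immediate, as is (S3) when $p\notin U$. If $p\in U$, we may assume $u_0=p$ and $\eta_0=-1$. Put $(j,k,l)=(\eta_1u_1,-\eta_2u_2,\eta_3u_3)$. Then
$$\Phi_p(b_0b_1b_2b_3)=(h_{kl}h_{jl}h_{jk})\,(h_{-l,-k}h_{-l,-j}h_{-k,-j}).$$
The two factors commute, and each has square $1$ by (1).

Killing every $h_{ab}$ with a negative index now gives a homomorphism $\phi_p:SG_n^3\to V_{J_p}$. It sends $a_{T,\epsilon}$ to a generator if $p\in T$ and the other two signs differ, and to $1$ otherwise. For a given generator, the first case occurs for at most two values of $p$.

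Polar coordinates about $z_p$, with the logarithm of the radius as height, identify the planar configuration space modulo translations and rotations with $\mathcal A_{J_p}$. Its fundamental group is $P_n/\langle\Delta^2\rangle$. The map $\phi_p$ turns the word of a generic braid into the admissible word describing this loop.

Write $\ell_p(\beta)$ and $\ell_p^\circ(\beta)$ for the two lengths of this loop. Corollary 3 gives $\ell_p(\beta)\le|\hat c(\beta)|$ for each $p$, and
$$\sum_p\ell_p(\beta)\le2|\hat c(\beta)|,\qquad
\sum_p\ell_p^\circ(\beta)\le2\|\hat c(\beta)\|.\tag{3}$$

If $\hat c(\beta)=1$, then $\ell_p(\beta)=0$, so $\beta\in\langle\Delta^2\rangle$. Conversely, a rigid rotation has no trisecants. This determines the kernel.

There are finitely many cells and moves, so word length in $P_n/\langle\Delta^2\rangle$ is at most a constant times $\ell_p$. A homomorphism of finitely generated groups is Lipschitz. Hence $\hat c$ is a quasi-isometric embedding.

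### Realising a diagram with few trisecants

**Lemma 4.** We have $\operatorname{tri}(\beta)\le2(n-2)\,\ell_p(\beta)$ and $\operatorname{tri}^\circ(\beta)\le n\,\ell_p^\circ(\beta)$.

*Proof.* Put $z_p$ at the origin and the other points on a fixed open half $H$ of the unit circle. We use three operations.

* Sliding the points along $H$, preserving their order, creates no trisecant.
* Two neighbours can be brought close together and exchanged by a small half-turn, in either sense. Their line passes each other point once, and no other triple becomes collinear. This creates $n-2$ trisecants.
* The first or last point can travel around the rest of the circle to the other end of $H$. It passes the antipode of each other point of $H$ once. This creates $n-2$ trisecants and does not leave the cell.

Let $q$ be the first label along $H$. We realise an admissible word letter by letter, keeping $q$ first after every letter.

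A letter not involving $q$ needs one half-turn. To exchange $q$ with the second point, make a half-turn and then send that point around the circle to the last place. To exchange $q$ with the last point, do these steps in reverse. A word of length $L$, of which $L_q$ letters involve $q$, therefore costs
$$(n-2)(L+L_q)\tag{4}$$
trisecants. If the word describes a loop, the final linear order equals the initial one, so we can close the motion by sliding.

The resulting loop is correct up to a power of $\Delta^2$. A rigid rotation corrects this at no cost.

For a based braid, first deform the regular polygon to a configuration of the above form through strictly convex polygons. This costs nothing and stays in one cell. Undo the deformation at the end. Since $L_q\le L$, formula (4) gives the first bound.

For a closed braid we may choose $q$ freely. Each letter involves two of the $n-1$ labels, so some $q$ has $L_q\le 2L/(n-1)$. Then (4) is at most $nL$. ∎

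By (3), some $p$ has $\ell_p(\beta)\le 2|\hat c(\beta)|/n$, and some $p$ has $\ell_p^\circ(\beta)\le2\|\hat c(\beta)\|/n$. Lemma 4 now gives the two upper bounds. The lower bounds follow from Proposition 1. This proves Theorem A. ∎

## 5. Proof of Theorem B

**Circles.** Fix a label $q$. Kill the generators not containing $q$, and delete $q$ and its sign from the others. This respects (S1)–(S3) and defines $\kappa:SG_n^4\to SG_{n-1}^3$.

Translate so that $z_q=0$. This acts linearly on the vectors $(x,y,1,x^2+y^2)$, so it preserves their dependences. Modulo $v_q=(0,0,1,0)$, the vector of a point $z$ becomes
$$(x,y,x^2+y^2)=|z|^2(x',y',1),\qquad z'=z/|z|^2.$$
Hence $\kappa\hat c(\beta)$ is the line invariant of the braid $\beta'\in P_{n-1}$ obtained by inversion about $z_q$.

Sending $z_q$ to infinity in this way identifies $\mathrm{PMod}_{0,n}$ with $P_{n-1}/\langle\Delta^2\rangle$. The circle invariant factors through $\mathrm{PMod}_{0,n}$. Indeed, after positive rescaling the vectors extend to the Riemann sphere, and Möbius transformations act on them linearly up to positive factors.

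By Theorem A, $\kappa\hat c$ is an injective quasi-isometric embedding of $\mathrm{PMod}_{0,n}$; a change of base configuration affects lengths by a bounded amount. Since $\kappa$ does not increase length, the same holds for $\hat c$.

**Great circles.** We may use unit vectors. Rigid rotations have no critical moments, so $\hat c$ factors through $\Pi_n=\pi_1(\mathcal C_n^3/SO(3))$. Regard the points $\pm v_j$, $j\ne1$, as lying on the cylinder $S^2\setminus\{\pm v_1\}$, with height increasing away from $v_1$. This gives a map
$$\Pi_n\to\pi_1(\mathcal A_{J_1^\pm}).\tag{5}$$

The map (5) is injective, by induction on $n\ge2$. The group $\Pi_2$ is trivial. If $\gamma$ lies in the kernel, then by induction it becomes trivial when $v_n$ is forgotten. By the forgetful fibration, it is represented by a loop of $v_n$ alone. Now forget $-v_n$. Point-pushing is injective on a sphere with $2n-2\ge4$ punctures, so this loop is trivial.

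By (2), $\Phi_1$ turns the word of $\gamma\in\Pi_n$ into an admissible word for its image under (5). Corollary 3 shows that $\hat c$ is injective on $\Pi_n$.

For the metric statement, let $w$ be a shortest word for $\hat c(\gamma)$, and apply the rule of Lemma 2 to $\Phi_1(w)$. The antipodal shift of positions induces an automorphism $\iota$ of $C$ preserving $W$. By induction, the state before each pair of letters (2) is fixed by $\iota$. The pair multiplies it by two commuting generators $s,\iota(s)$, with reflections $t,\iota(t)$. So both letters are kept or both are deleted.

Each kept pair is realised by an antipodally symmetric move. By injectivity of (5), these at most $|w|$ moves represent $\gamma$. The symmetric configurations in a given cell form a contractible set, and there are finitely many cells and moves. Hence the word length of $\gamma$ is at most a constant times $|\hat c(\gamma)|$. ∎

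## 6. Proof of Theorem C

The substitution below is the Picard–Lefschetz wall-crossing formula, familiar from [12] and from the braid action in [13]. The new point is that in characteristic $2$ it satisfies the four-point relation in *every* order, as the unsigned group requires.

### A finite action

Let $\Lambda$ be the path algebra over $\mathbb F_2$ of the complete directed graph on $[N]$, modulo all paths that visit a vertex twice. Let $\Lambda_{ab}$ be the span of the paths from $a$ to $b$.

Consider families $x=(x_{ab})_{a\ne b}$ with $x_{ab}\in\Lambda_{ab}$. For a triple $T$, let $\tau_T$ make the substitution
$$x_{ac}\longmapsto x_{ac}+x_{ab}x_{bc}\tag{6}$$
simultaneously for all six orderings $(a,b,c)$ of $T$.

**Lemma 5.** The group $G_{N+1}^3$, with labels $0,\dots,N$, acts on the finite set of pairs $(x^+,x^-)$ of such families as follows. If $0\notin T$, then $a_T$ applies $\tau_T$ to both families. The generator $a_{0ab}$ exchanges $x^+_{ab}$ with $x^-_{ab}$, and $x^+_{ba}$ with $x^-_{ba}$.

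*Proof.* Any product that revisits a vertex vanishes. Thus $\tau_T$ preserves $x_{ab}x_{bc}$ for $T=\{a,b,c\}$, and so $\tau_T^2=1$. Generators whose triples share at most one label use disjoint coordinates, so they commute.

Apply the four triples of $\{a,b,c,d\}\subset[N]$ in any order. The coordinate $x_{ad}$ becomes
$$x_{ad}+x_{ab}x_{bd}+x_{ac}x_{cd}+\mu\,x_{ab}x_{bc}x_{cd}+\mu'\,x_{ac}x_{cb}x_{bd}.$$
Here, with brackets denoting indicators,
$$\mu=[abc\text{ precedes }acd]+[bcd\text{ precedes }abd],$$
and $\mu'$ is obtained by interchanging $b$ and $c$. Reversing the order changes both indicators, so it preserves $\mu$ and $\mu'$ modulo $2$. This is the required relation.

For a set $\{0,a,b,c\}$, the three exchanges commute with each other, and their product $s$ commutes with the action $\tau$ of $a_{abc}$. The product of the four generators in any order is conjugate to $s\tau$, which has square $1$. ∎

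### Milnor invariants

Let $\beta$ take place in a disc $D$. Label the two stationary points $*$ and $0$, with $z_*\notin D$ and $z_0$ outside the convex hull of $D\cup\{z_*\}$. Apply Lemma 5, with $[N]$ consisting of $*$ and the labels of $\beta$. A projective transformation sends $z_0$ to vertical infinity and preserves segments in that hull. The letters $a_{0ab}$ then record changes in left-to-right order.

Extend the motion to an isotopy $f_t$ supported in $D$. Take a base point next to $z_*$, and paths $\gamma_a$ to the initial punctures following the segments from $z_*$. They define free generators $g_a$ of the fundamental group of the punctured plane. We use the Magnus expansion $g_a\mapsto1+X_a$ over $\mathbb F_2$.

An arc $\alpha$ from puncture $a$ to puncture $b$ gives a word $\gamma_a\alpha\gamma_b^{-1}$, defined up to powers of $g_a$ on the left and $g_b$ on the right. Expand this word, and replace each monomial $X_{i_1}\cdots X_{i_d}$ by the path $(a,i_1,\dots,i_d,b)$. The result $E(\alpha)\in\Lambda_{ab}$ is well defined, because the ambiguity produces only paths with repeated vertices. Put
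$$y_{ab}(t)=E\big(f_t^{-1}[z_a(t),z_b(t)]\big).$$

The element $y_{ac}$ changes only when a point $b$ crosses the segment $ac$. The words before and after have the forms $wg_b^rw'$ and $wg_b^{r\pm1}w'$, where $w,w'$ represent the segments $ab,bc$. Since repeated vertices are killed, the change is exactly $y_{ab}y_{bc}$.

Now set
$$(x^+_{ab},x^-_{ab})=\begin{cases}(y_{ab},0)&\text{if $a$ is to the left of $b$},\\ (0,y_{ab})&\text{otherwise}.\end{cases}$$
At a collinearity, $x^\pm_{ab}x^\pm_{bc}$ vanishes unless $b$ is the middle point, so (6) gives the correct change. At a vertical alignment, the two families exchange the appropriate coordinates. Thus $(x^+,x^-)$ evolves by the action of the unsigned word $c(\beta^{[1]})$.

The initial state does not depend on $\beta$, so this action determines every $y_{*b}(1)$. This is the expansion of the longitude
$$\lambda_b=f_1^{-1}(\gamma_b)\,\gamma_b^{-1},$$
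restricted to monomials with distinct indices different from $b$. Its coefficients are the Milnor invariants with distinct indices, modulo $2$. This proves part 1.

### Cabling

We use Milnor's device of replacing repeated indices by parallel strands [14]. Cabling is a homomorphism, so we may assume $\beta'=1$. Choose $f_t$ to translate a small disc around each point, and place the $M$ copies of that point in the disc.

Since $\beta\ne1$ and the Artin action is faithful, some longitude $\lambda_b$ is nontrivial. The Magnus expansion modulo $2$ is injective. Indeed, for a reduced word $\prod_r g_{i_r}^{e_r}$ with $i_r\ne i_{r+1}$ and $e_r=2^{s_r}\cdot\text{odd}$, the monomial $\prod_rX_{i_r}^{2^{s_r}}$ has coefficient $1$. So some monomial $X_{i_1}\cdots X_{i_d}$, $d\ge1$, occurs in $\lambda_b$.

Let $M>d$. With the copies suitably numbered, the longitude of the strand $(b,1)$ is obtained from $\lambda_b$ by substituting $g_a\mapsto g_{a,1}\cdots g_{a,M}$. Consider the monomial
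$$X_{i_1,d+1}X_{i_2,d}\cdots X_{i_d,2}.$$
Its copy numbers strictly decrease, so only the linear terms of the substitution $X_a\mapsto\prod_r(1+X_{a,r})-1$ contribute to it. Its coefficient is therefore $1$. Its indices are distinct and differ from $(b,1)$. By part 1, applied to the cable, $c(\beta^{[M]})$ acts nontrivially. ∎
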